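\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Sharp asymptotics for the dilatation of minimal Lagrangian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bonsante and Schlenker, a quasi-symmetric homeomorphism of the circle has a unique quasi-conformal minimal Lagrangian extension to the hyperbolic plane. We determine the extreme values of the maximal dilatation $K$ of this extension as the cross-ratio norm $M$ tends to infinity. With $c_0=\log(1+\sqrt2)$, the largest is asymptotic to $c_0^2e^M$ and the smallest to $M^2/(4c_0^2)$. Power maps realize both. We also show that $\log K\le (3/\pi+o(1))M$ as $M\to0$. As a by-product we find the optimal exponent in the estimate of the principal curvatures of a maximal surface in $AdS_3$ by the width of its convex hull.
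\end{abstract}
\maketitle

\section{Introduction}

\subsection{Minimal Lagrangian extensions}

The points of the universal Teichm\"uller space are the quasi-symmetric homeomorphisms of $\partial\HH^2=\R P^1$, up to M\"obius transformations. Set
\[
\crr(x_1,x_2,x_3,x_4)=\frac{(x_4-x_1)(x_3-x_2)}{(x_2-x_1)(x_3-x_4)} .
\]
An orientation-preserving homeomorphism $\phi$ of $\R P^1$ is quasi-symmetric when its \emph{cross-ratio norm}
\[
\|\phi\|=\sup_{\crr(Q)=-1}\big|\log|\crr(\phi(Q))|\big|
\]
is finite. A diffeomorphism of $\HH^2$ is \emph{minimal Lagrangian} if it preserves the area and has a minimal graph in $\HH^2\times\HH^2$.

\begin{theorem}[Bonsante--Schlenker {\cite[Theorem 1.4]{BS}}]\label{tm:BS}
Every quasi-symmetric homeomorphism $\phi$ is the boundary value of exactly one quasi-conformal minimal Lagrangian diffeomorphism $\Phi$ of $\HH^2$.
\end{theorem}

We write $K(\phi)$ for the maximal dilatation of $\Phi$. Theorem \ref{tm:BS} gives no estimate for it. Seppi \cite{S1} proved that
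\begin{equation}\label{eq:seppi}
\log K(\phi)\le C\|\phi\|
\end{equation}
for some universal, non-explicit $C$. In \cite{S2} he raised the question of the best constants. By studying examples he showed that the upper limit of $\log K(\phi)/\|\phi\|$ lies in $[\sqrt2/2,\infty)$ as $\|\phi\|\to\infty$, and in $[2/\pi,\infty)$ as $\|\phi\|\to0$.

Later work treats arbitrary homeomorphisms and the Weil--Petersson class (see \cite{DMSST} and the references there), and landslide extensions \cite{Tre}. To our knowledge \eqref{eq:seppi} has not been improved. For comparison, the Beurling--Ahlfors extension has dilatation at most $2e^{\|\phi\|}$ \cite{Leh}, and the Douady--Earle extension satisfies an estimate of the form \eqref{eq:seppi} \cite{HM}.

\subsection{The range of the maximal dilatation}

Throughout the paper
\[
c_0=\log(1+\sqrt2)=\arsinh 1,\qquad c_0^2=0.776\ldots
\]
Our main result is an asymptotically exact quantitative form of Theorem \ref{tm:BS}.

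\begin{theorem}\label{tm:main}
As $M\to\infty$,
\[
\sup_{\|\phi\|=M}K(\phi)\sim c_0^2\,e^{M},
\qquad\qquad
\inf_{\|\phi\|=M}K(\phi)\sim \frac{M^2}{4c_0^2}.
\]
The supremum is asymptotically attained by the maps $x\mapsto\operatorname{sign}(x)|x|^{1/\alpha}$, and the infimum by the maps $x\mapsto\operatorname{sign}(x)|x|^{\alpha}$, as $\alpha\to\infty$.
\end{theorem}

In particular the first of Seppi's upper limits equals $1$, and \eqref{eq:seppi} fails for every $C<1$. For the second one we have explicit bounds.

\begin{theorem}\label{tm:small}
We have
\[
0.802\ldots=\frac1{\sqrt2\,c_0}\le\limsup_{\|\phi\|\to0}\frac{\log K(\phi)}{\|\phi\|}\le\frac3\pi=0.954\ldots
\]
\end{theorem}

Since $c_0^2<1$ and $3/\pi<1$, these theorems and \eqref{eq:seppi} have the following consequence.

\begin{cor}\label{cr:main}
There are constants $0<M_0<M_1$ such that $K(\phi)\le e^{\|\phi\|}$ whenever $\|\phi\|\notin[M_0,M_1]$. There is a constant $C$ such that $K(\phi)\le Ce^{\|\phi\|}$ for all $\phi$.
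\end{cor}

We expect that $K(\phi)\le e^{\|\phi\|}$ holds for every $\phi$, so that the best constant in \eqref{eq:seppi} is exactly $1$. We have not been able to prove this in the intermediate range, and the constants in Corollary \ref{cr:main} are not explicit.

\subsection{Distances between geodesics}

If $\gamma$ is a geodesic of $\HH^2$, let $\phi(\gamma)$ be the geodesic joining the images of its endpoints. The Lipschitz constant of both $\Phi$ and $\Phi^{-1}$ is $\sqrt{K(\phi)}$. Theorem \ref{tm:main} follows from the next statement. Its first part says that the strongest infinitesimal contraction of $\Phi$, when it is large, can be seen on the boundary at any prescribed scale.

\begin{theorem}\label{tm:geod}
Let $d>0$, and write $K=K(\phi)$.
\begin{enumerate}
\item For each $\epsilon>0$ there is $K_0=K_0(d,\epsilon)$ such that, if $K\ge K_0$, some pair of geodesics $\gamma_1,\gamma_2$ at distance $d$ satisfies
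\[
\dist(\phi(\gamma_1),\phi(\gamma_2))\le(1+\epsilon)\,d/\sqrt K .
\]
\item Every pair of geodesics $\gamma_1,\gamma_2$ at distance $d$ satisfies
\[
\dist(\phi(\gamma_1),\phi(\gamma_2))\le d\sqrt K+2+2\arsinh\sqrt K .
\]
\end{enumerate}
\end{theorem}

The proof of (1) takes place in the flat metric of the Hopf differential, as in the work of Wolf \cite{Wolf} and Minsky \cite{Min} on harmonic maps of high energy. The idea of following the lines of curvature from a point of large dilatation is in \cite{S1}. To obtain the exact constant we do not follow a fixed line. We grow a flat rectangle and let it slide sideways, using the maximum principle to keep its area as small as it is for a power map.

\subsection{The width and the Teichm\"uller distance}

The graph of $\phi$ bounds a maximal surface $S$ in the anti-de Sitter space $AdS_3$, with principal curvatures $\pm\lambda$, where $0\le\lambda<1$. Let $w$ be the \emph{width} of the convex hull of the graph, that is, the supremum of the lengths of time-like segments in it. Quasi-symmetry is equivalent to $w<\pi/2$ \cite[Theorem 1.12]{BS}. Seppi \cite{S1} showed that $\tan w\ge(1-\|\lambda\|_\infty)^{-c}$ for some $c>0$ when $\|\lambda\|_\infty$ is close to $1$. He left open whether one can take $c=1$, up to a multiplicative constant. The answer is negative, and we find the critical exponent.

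\begin{theorem}\label{tm:width}
We have
\[
\liminf_{\|\lambda\|_\infty\to1}\ \frac{\log\tan w}{-\log(1-\|\lambda\|_\infty)}=\frac1{\sqrt2}.
\]
\end{theorem}

The same argument compares $K(\phi)$ with the least dilatation $K_*(\phi)$ of a quasi-conformal extension of $\phi$. From \eqref{eq:seppi} and the classical distortion theorem one only gets $\log K(\phi)=O(K_*(\phi))$.

\begin{theorem}\label{tm:teich}
As $K(\phi)\to\infty$, we have $\log K(\phi)\le(\pi\sqrt2+o(1))\sqrt{K_*(\phi)}$. The constant $\pi\sqrt2$ cannot be replaced by one smaller than $\pi/\sqrt2$.
\end{theorem}

\subsection{What follows}

Section \ref{sc:geom} collects the local geometry of minimal Lagrangian maps. Section \ref{sc:rect} contains the main analytic step, the construction of flat rectangles of small area. Section \ref{sc:geod} turns these rectangles into information on $\phi$ and proves Theorem \ref{tm:geod}. The cross-ratio norms of the power maps are computed in Section \ref{sc:power}. The remaining theorems are proved in Section \ref{sc:proof}.

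\section{The geometry of minimal Lagrangian diffeomorphisms}\label{sc:geom}

Much of this section will be familiar to readers who know harmonic maps or maximal surfaces. We fix $\phi$ and its extension $\Phi$. All constants implied by $O(\cdot)$ are universal, and $T^1\HH^2$ carries a fixed Riemannian metric invariant under isometries.

\subsection{The Codazzi tensor}

Let $g$ be the hyperbolic metric. Write $\Phi^*g=g(b\cdot,b\cdot)$ with $b$ self-adjoint and positive. The minimal Lagrangian condition is equivalent to $\det b=1$ and $d^\nabla b=0$, see \cite{Lab} and \cite[Section 3.4]{BS}. We call $u\le1$ and $1/u$ the eigenvalues of $b$, so that
\[
\inf u=K(\phi)^{-1/2}.
\]
At each point $p$, the map $\iota=d\Phi\circ b^{-1}$ is an isometry from $T_p\HH^2$ to $T_{\Phi(p)}\HH^2$. By the Codazzi equation, $\iota$ sends parallel fields along a curve to parallel fields along its image.

The maximal surface $S$ is identified with $\HH^2$, with the complete metric $I=\frac14g((1+b)\cdot,(1+b)\cdot)$ and with $\lambda=(1-u)/(1+u)$, see \cite[Section 3.4]{BS}. We will use a Harnack inequality proved in \cite{S1}, where it is credited to unpublished work of Bonsante, Schlenker and Wolf: there is a universal $C$ such that
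\begin{equation}\label{eq:harnack}
1-\lambda(q)\le e^{C\dist_I(p,q)}(1-\lambda(p))\qquad\text{for all }p,q\in S .
\end{equation}

The next lemma links the interior to the boundary. It is a counterpart of the convexity of the surfaces at distance $\pi/4$ from $S$, used in \cite{BS}.

\begin{lemma}\label{lm:half}
Let $p\in\HH^2$ and $x\in\partial\HH^2$. Let $v$ be the unit vector at $p$ pointing to $x$, and $v'$ the unit vector at $\Phi(p)$ pointing to $\phi(x)$. The angle between $\iota v$ and $v'$ is at most $\pi/2$.
\end{lemma}

\begin{proof}
We use the hyperboloid model. Let $e(t)$ be the unit tangent of the ray from $p$ to $x$, let $c(t)$ be the image of this ray by $\Phi$, and set $V=\iota e$. Then $V$ is parallel along $c$, so $V'=fc$ with $f=\langle c',V\rangle=g(be,e)>0$.

Set $y=\langle c,V(0)\rangle$ and $z=\langle V,V(0)\rangle$. We have $y(0)=0$, $y'(0)>0$, $z(0)=1$ and $z'=fy$. Expanding $V(0)$ in an orthonormal basis containing $c$ and $V$ gives $z^2\le1+y^2$. At a first positive zero of $y$ we would have $z>1$, which is impossible. Hence $c$ stays in the half-plane $\{\langle\cdot,\iota v\rangle\ge0\}$, and $\phi(x)=\lim c(t)$ lies in its closure.
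\end{proof}

\subsection{Two facts of hyperbolic geometry}

Denote by $xy$ the geodesic with endpoints $x,y$. For a cyclically ordered quadruple $Q=(x_1,\dots,x_4)$,
\begin{equation}\label{eq:cr}
|\crr(Q)|=\sinh^2\frac{\dist(x_1x_2,x_3x_4)}2=\sinh^{-2}\frac{\dist(x_2x_3,x_4x_1)}2,
\end{equation}
as one checks on $(-1,1,a,-a)$. So $\crr(Q)=-1$ exactly when opposite sides are at distance $2c_0$. Let $\delta_-$ and $\delta_+$ be the infimum and the supremum of $\dist(\phi(\gamma_1),\phi(\gamma_2))$ over all pairs of geodesics at distance $2c_0$. Then
\begin{equation}\label{eq:norm}
\|\phi\|=-2\log\sinh(\delta_-/2)=2\log\sinh(\delta_+/2).
\end{equation}

We also need a shadowing lemma in which the error does not depend on the length.

\begin{lemma}\label{lm:shadow}
Let $c:[t_0,t_1]\to\HH^2$ be a unit speed curve whose geodesic curvature $k$ satisfies $\int|k|\le\eta\le1/10$. There is a unit speed geodesic $\gamma$ such that $c'(t)$ and $\gamma'(t)$ are at distance $O(\eta)$ in $T^1\HH^2$ for all $t\in[t_0,t_1]$.
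\end{lemma}

\begin{proof}
Take a geodesic through the endpoints of $c$, with Fermi coordinates $(x,y)$ and unit normal $n\in\R^{2,1}$. The function $Y=\langle c,n\rangle=\sinh y$ vanishes at $t_0$ and $t_1$, and $|Y''-Y|\le|k|\sqrt{1+Y^2}$. The Dirichlet Green function $G$ of $1-d^2/dt^2$ satisfies $|G|\le1/2$ and $|\partial_tG|\le1$. Hence $|Y|\le\eta$ and $|Y'|\le2\eta$, and an integration by parts gives $\int(Y^2+Y'^2)\le2\eta^2$. Since $c$ has unit speed, $x'$ does not vanish and $|x'|=1+O(Y^2+Y'^2)$. So $x(t)=x(t_0)\pm(t-t_0)+O(\eta^2)$.
\end{proof}

\subsection{Flat coordinates}

On $\{u<1\}$, choose locally an oriented orthonormal frame $(e_1,e_2)$ with $be_1=ue_1$. Let $(e^1,e^2)$ be the dual coframe and $\omega$ its connection form. The Codazzi equation says that the coframe $(ue^1,e^2/u)$ of $\Phi^*g$ has the same connection form. Comparing the structure equations gives $de^1=u\,d(ue^1)$ and $d(e^2/u)=u\,de^2$. This means that the forms
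\[
ds=\sqrt{1-u^2}\;e^1,\qquad dt=\sqrt{1-u^2}\;e^2/u
\]
are closed. The \emph{flat coordinates} $(s,t)$ are defined up to translation and a common change of sign. Writing $u=\tanh a$, we find
\begin{equation}\label{eq:metrics}
g=\cosh^2\!a\,ds^2+\sinh^2\!a\,dt^2,\qquad
\Phi^*g=\sinh^2\!a\,ds^2+\cosh^2\!a\,dt^2,\qquad
\omega=a_s\,dt-a_t\,ds,
\end{equation}
and $I=\frac14e^{2a}(ds^2+dt^2)$. From now on $\nabla$ and $\Delta$ refer to $ds^2+dt^2$. As $g$ has curvature $-1$, we have $\Delta a=\sinh a\cosh a$, and therefore
\begin{equation}\label{eq:super}
\Delta u=u-2u(1-u^2)|\nabla a|^2\le u .
\end{equation}
Since $1-\lambda=2u/(1+u)$, \eqref{eq:harnack} provides a universal $A\ge1$ such that
\begin{equation}\label{eq:grad}
|\nabla\log u|\le A,\qquad|\omega|=|\nabla a|\le2Au\qquad\text{on }\{u\le1/2\}.
\end{equation}

\begin{defi}
A \emph{chart} on a compact convex set $D\subset\R^2$ is a map from a neighborhood of $D$ to $\{u<1\}$ which is locally the inverse of a system of flat coordinates. It need not be injective. We use it to regard $u$, $\Phi$, $e_1$ and $e_2$ as defined on $D$.
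\end{defi}

\begin{lemma}\label{lm:chart}
Consider a chart on $D$.
\begin{enumerate}
\item If $u\le\eta$ on $D$ and $\eta e^{Ar}\le1/2$, the chart extends to the $r$-neighborhood of $D$, and $u\le\eta e^{Ar}$ there.
\item Let $D$ be a segment of length at least $1$, or a rectangle with sides at least $1$. If $\int_Du\le\eta<e^{-2A}/2$, then $u\le e^{2A}\eta$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the chart is defined on the open $r'$-neighborhood of $D$, with $r'\le r$. By \eqref{eq:grad}, $u\le\eta e^{Ar'}\le1/2$ there, so the chart is Lipschitz for the complete metric $I$. It thus extends to the closure, with values in $\{u\le1/2\}$, and then to a larger neighborhood. This proves (1). For (2), note that $\log\min(u,1/2)$ is $A$-Lipschitz, and that each point of $D$ lies in a unit segment, or a unit square, contained in $D$.
\end{proof}

We recall that every positive solution of $\Delta v=v$ on $\R^2$ with $v(0)=1$ has the form
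\begin{equation}\label{eq:martin}
v(s,t)=\int_{S^1}e^{\xi_1s+\xi_2t}\,dm(\xi)
\end{equation}
for a probability measure $m$ on the unit circle, see \cite{CL}.

\begin{lemma}\label{lm:blow}
Let $\Phi_n$ be quasi-conformal minimal Lagrangian diffeomorphisms and $p_n$ points with $u_n(p_n)\to0$. In charts centered at $p_n$, a subsequence of $u_n/u_n(p_n)$ converges in $C^1_{loc}(\R^2)$ to a function of the form \eqref{eq:martin}. Consequently, for each $\epsilon>0$ there is $\eta>0$, independent of $\Phi$, such that $|\nabla\log u|\le1+\epsilon$ on $\{u\le\eta\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:chart} and \eqref{eq:grad}, the charts are defined on disks exhausting $\R^2$, and $a_n/a_n(0)$ is locally bounded above and away from $0$. Moreover $\Delta a_n=(1+o(1))a_n$ locally uniformly. Interior elliptic estimates give a subsequence converging in $C^1_{loc}$ to a positive solution of $\Delta v=v$, and $u_n/u_n(0)$ has the same limit. The last assertion follows by contradiction, because \eqref{eq:martin} gives $|\nabla v|\le v$.
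\end{proof}

\section{Flat rectangles of small area}\label{sc:rect}

The model for this section is the solution $u_0\cosh t$ of $\Delta v=v$. Its integral over a rectangle $[0,W]\times[-T,T]$ is $2Wu_0\sinh T$. We show that if $u$ takes a small value $u_0$, then some rectangle does almost as well as the model, up to the height at which this integral has a fixed size.

\begin{prop}\label{pr:rect}
For each $\epsilon\in(0,1)$ there is $\theta_0>0$ with the following property. Given $\theta\in(0,\theta_0]$ and $W\ge1$, there is $\eta>0$ such that, if $u$ takes a value $u_0\le\eta$ and $T$ is defined by
\[
2Wu_0\sinh T=\theta,
\]
then there is a chart on $[0,W]\times[-T,T]$ in which $\iint u\,ds\,dt\le(1+\epsilon)\theta$.
\end{prop}

Define the \emph{ratio} of a chart on a rectangle of width $W$ and height $2\tau$ to be
\[
\frac1{2Wu_0\sinh\tau}\iint u\,ds\,dt .
\]
The proof has two steps. The first one passes from a value of $u$ at a point to a rectangle of bounded height.

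\begin{lemma}\label{lm:start}
Given $W\ge1$ and $\epsilon>0$, there are $\tau_0\ge1$ and $\eta>0$ as follows. If $u(p)=u_0\le\eta$, then for every $\tau\in[\tau_0,\tau_0+1]$ the rectangle of width $W$ and height $2\tau$ centered at $p$ has ratio at most $1+\epsilon/3$.
\end{lemma}

\begin{proof}
For $\xi\in S^1$ consider the product
\[
\frac1W\int_{-W/2}^{W/2}e^{\xi_1s}\,ds\ \cdot\ \frac1{2\sinh\tau}\int_{-\tau}^{\tau}e^{\xi_2t}\,dt .
\]
The second factor is at most $1$. The first is at most $1+\epsilon/4$ when $|\xi_1|\le c$, for some $c=c(W,\epsilon)>0$. When $|\xi_1|\ge c$, the first factor is at most $e^W$ and the second tends to $0$ uniformly as $\tau\to\infty$. So there is $\tau_0\ge1$ such that the product is at most $1+\epsilon/4$ for all $\xi$ and all $\tau\ge\tau_0$. Integrating in $\xi$ gives the same bound for every function \eqref{eq:martin}. The statement follows from Lemma \ref{lm:blow}, by contradiction.
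\end{proof}

The second step increases the height, at the price of a horizontal translation.

\begin{lemma}\label{lm:step}
Let $\tau,\ell>0$, and consider a chart on $[-\ell,W+\ell]\times[-\tau-1,\tau+1]$. For some $\sigma\in[-\ell,\ell]$, the ratio of $[\sigma,\sigma+W]\times[-\tau-1,\tau+1]$ is at most $\exp(\pi^2/(8\ell^2))$ times the ratio of $[0,W]\times[-\tau,\tau]$.
\end{lemma}

\begin{proof}
On $[-\ell,\ell]\times[0,\tau+1]$ define
\[
V(\sigma,t)=\int_\sigma^{\sigma+W}\!\!\int_{-t}^{t}u .
\]
Then $V\ge0$. Also $V_{\sigma\sigma}+V_{tt}$ is the integral of $\Delta u$ over the same rectangle, so $\Delta V\le V$ by \eqref{eq:super}. Set $\mu=\min_\sigma V(\sigma,\tau+1)$ and $\kappa=(1+\pi^2/(4\ell^2))^{1/2}$. The function
\[
\mu\,\cos\Big(\frac{\pi\sigma}{2\ell}\Big)\,\frac{\sinh\kappa t}{\sinh\kappa(\tau+1)}
\]
solves $\Delta v=v$ and is at most $V$ on the boundary. By the maximum principle it is at most $V$ at $(0,\tau)$. Now $\kappa\coth\kappa t-\kappa=2\kappa/(e^{2\kappa t}-1)$ decreases with $\kappa$, so $\kappa\coth\kappa t\le\coth t+\kappa-1$. Integrating this over $[\tau,\tau+1]$, we obtain
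\[
\mu\le V(0,\tau)\,\frac{\sinh\kappa(\tau+1)}{\sinh\kappa\tau}
\le e^{\kappa-1}\,V(0,\tau)\,\frac{\sinh(\tau+1)}{\sinh\tau}.
\]
Finally $\kappa-1\le\pi^2/(8\ell^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rect}]
Take $\tau_0$ and $\eta$ from Lemma \ref{lm:start}, and decrease $\eta$ so that $T\ge\tau_0+1$. We start from a rectangle of ratio at most $1+\epsilon/3$ whose half-height differs from $T$ by a non-negative integer.

Suppose we have a chart on $[0,W]\times[-\tau,\tau]$ of ratio at most $2$, where $\tau\ge1$ and $T-\tau=j$ is a positive integer. Set $m_j=j+\log(1/\theta)$. Since $\sinh\tau\le e^{-j}\sinh T$, the integral of $u$ is at most $2e^{-m_j}$. If $\theta_0$ is below a universal constant, Lemma \ref{lm:chart} shows first that $u\le2e^{2A-m_j}$ on the rectangle, and then that the chart extends to its $(\ell+1)$-neighborhood, with $\ell=m_j/(2A)$. Lemma \ref{lm:step} then gives a rectangle of half-height $\tau+1$, and the ratio is multiplied by at most $\exp(\pi^2A^2/(2m_j^2))$.

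We have $\sum_{j\ge1}m_j^{-2}\le1/\log(1/\theta)$. So we can choose $\theta_0$, depending only on $\epsilon$, such that the product of all these factors is at most $1+\epsilon/3$. The ratio then stays below $(1+\epsilon/3)^2\le1+\epsilon\le2$, and the construction continues until $\tau=T$.
\end{proof}

\section{From rectangles to geodesics}\label{sc:geod}

\subsection{Vertical and horizontal segments}

Where $u$ is small, a vertical segment is very short in the source, while its image is almost a geodesic. We attach to it a complete geodesic whose image under $\phi$ is under control.

\begin{lemma}\label{lm:vert}
For each $\epsilon'>0$ there is $\eta>0$ as follows. Consider a chart on $\{s_0\}\times[-T,T]$, with $T\ge1$ and $\int u\,dt\le\eta$. There is an oriented geodesic $\gamma$ such that:
\begin{enumerate}
\item $e_2(s_0,0)$ is within $\epsilon'$ of a positive unit tangent vector of $\gamma$;
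\item $\phi(\gamma)$ has a positive unit speed parametrization $\hat\gamma$ with $\dist(\Phi(s_0,t),\hat\gamma(t))\le\epsilon'$ for $|t|\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $r$. If $\eta$ is small, Lemma \ref{lm:chart} extends the segment to $|t|\le T+r$, with $\sup u$ and $\int u\,dt$ both at most $\eta'=C(r)\eta$. By \eqref{eq:metrics} and \eqref{eq:grad}, the extended segment has $g$-length $O(\eta')$, and $\int|\omega|=O(\eta')$ along it. So $e_2$ moves by $O(\eta')$ in $T^1\HH^2$ along the whole segment. Let $x^\pm$ be the endpoint of the ray leaving $(s_0,\pm(T+r))$ in the direction $\pm e_2$. The geodesic $\gamma$ from $x^-$ to $x^+$ satisfies (1) with an error $O(\eta')$.

The curve $t\mapsto\Phi(s_0,t)$ has unit tangent $\iota e_2$, speed $1+O(u^2)$ and total curvature $O(\eta')$. By Lemma \ref{lm:shadow}, we can choose the upper half-plane model so that $\iota e_2(s_0,t)$ is within $O(\eta')$ of the upward unit vector at $ie^t$, for $|t|\le T+r$. Apply Lemma \ref{lm:half} at both ends. For small $\eta'$, the point $y^\pm=\phi(x^\pm)$ is seen from $ie^{\pm(T+r)}$ at an angle at most $2\pi/3$ from the upward, respectively downward, direction. Thus
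\[
|y^-|\le\sqrt3\,e^{-T-r},\qquad|y^+|\ge e^{T+r}/\sqrt3 .
\]
The isometry $z\mapsto(z+y^-)/(1+z/y^+)$ sends the imaginary axis to $\phi(\gamma)$, and moves $ie^t$ by $O(e^{-r})$ when $|t|\le T$. So (2) holds with an error $O(e^{-r}+\eta')$. It remains to choose $r$ large, and then $\eta$ small.
\end{proof}

\begin{lemma}\label{lm:horiz}
There is a universal $\eta_1>0$ as follows. Consider a chart on $[s_1,s_2]\times\{0\}$ with $s_2-s_1\ge2$ and $\int u\,ds\le\eta_1$. For $i=1,2$ let $\gamma_i$ be an oriented geodesic with a positive unit tangent vector within $\eta_1$ of $e_2(s_i,0)$. Then
\[
\dist(\gamma_1,\gamma_2)\ge s_2-s_1-1,
\]
and the positive endpoints of $\gamma_1$ and $\gamma_2$ are adjacent among the four endpoints.
\end{lemma}

\begin{proof}
For the metric $g$, the segment has unit tangent $e_1$, length at least $s_2-s_1$ and total curvature $O(\eta_1)$. By Lemma \ref{lm:shadow} it follows a geodesic segment $\beta$ of the same length. Up to errors $O(\eta_1)$, the $\gamma_i$ are orthogonal to $\beta$ at its two ends and point to the same side. If $\eta_1$ is small, the orthogonal projection of $\gamma_i$ to the line containing $\beta$ stays within $1/2$ of the corresponding end. This projection does not increase distances.
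\end{proof}

\subsection{Contracted pairs of geodesics}

\begin{proof}[Proof of Theorem \ref{tm:geod} (1)]
It suffices to prove the statement for small $\epsilon$, with $1+O(\epsilon)$ in place of $1+\epsilon$. We choose the parameters in the following order. First set $h=\log(1/\epsilon)$, $\theta=\min(\theta_0,\epsilon)$ and $\epsilon'=\epsilon\theta/h$, with $\theta_0$ as in Proposition \ref{pr:rect}. Then take $W$ large, depending on $\epsilon$ and $d$. Finally take $K_0$ large.

If $K\ge K_0$, then $u$ takes a value $u_0\le(1+\epsilon)/\sqrt K$, and Proposition \ref{pr:rect} gives a chart on $[0,W]\times[-T,T]$ with $T\ge h\ge 1$. By Lemma \ref{lm:chart}, $u=O(\theta)$ on it. Set $f(t)=\int_0^Wu(s,t)\,ds$. We have $\int_{-T}^Tf\le(1+\epsilon)\theta$, and $\log f$ is $A$-Lipschitz by \eqref{eq:grad}. Hence $f=O(\theta)$.

By averaging, there are $s_1\in[0,\epsilon W]$ and $s_2\in[W-\epsilon W,W]$ with
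\[
\int_{-T}^Tu(s_i,t)\,dt\le\frac{2\theta}{\epsilon W}.
\]
As $W$ is large, Lemma \ref{lm:vert} applies to both vertical segments with the above $\epsilon'$. It gives geodesics $\gamma_1,\gamma_2$ and parametrizations $\hat\gamma_1,\hat\gamma_2$ of their images. Since $f(0)=O(\theta)$, Lemma \ref{lm:horiz} gives
\begin{equation}\label{eq:left}
D:=\dist(\gamma_1,\gamma_2)\ge(1-2\epsilon)W-1 .
\end{equation}

The geodesics $\hat\gamma_1$ and $\hat\gamma_2$ are then at some positive distance $\delta$. Let $\hat\gamma_1(t_0)$ be the foot of their common perpendicular. By \eqref{eq:metrics}, the image of the horizontal segment at height $t$ has length at most $(1+O(\theta^2))f(t)$. Therefore, for $|t|\le T$,
\[
\delta\cosh(t-t_0)\le\sinh\delta\,\cosh(t-t_0)=\sinh\dist(\hat\gamma_1(t),\hat\gamma_2)\le(1+O(\epsilon))\,(f(t)+2\epsilon').
\]
Integrate over $T-h\le|t|\le T$. On this set the integral of $\cosh(t-t_0)$ is
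\[
2\cosh t_0\,(\sinh T-\sinh(T-h))\ge2(1-\epsilon)\sinh T,
\]
and that of $f+2\epsilon'$ is at most $(1+5\epsilon)\theta$. We conclude that
\begin{equation}\label{eq:right}
\delta\le(1+O(\epsilon))\frac{\theta}{2\sinh T}=(1+O(\epsilon))\,Wu_0 .
\end{equation}

Set $n=\lfloor D/d\rfloor$. By \eqref{eq:left}, $n\ge(1-3\epsilon)W/d$ for $W$ large. Let $\beta_0=\gamma_1,\beta_1,\dots,\beta_n$ be the geodesics orthogonal to the common perpendicular of $\gamma_1$ and $\gamma_2$, at successive distances $d$. Since $\phi$ preserves the cyclic order, the common perpendicular of $\hat\gamma_1$ and $\hat\gamma_2$ meets the $\phi(\beta_j)$ in order. Hence
\[
\sum_{j=1}^n\dist(\phi(\beta_{j-1}),\phi(\beta_j))\le\delta .
\]
By \eqref{eq:right}, one of the terms is at most $\delta/n\le(1+O(\epsilon))\,d/\sqrt K$.
\end{proof}

\subsection{Expanded pairs of geodesics}

\begin{proof}[Proof of Theorem \ref{tm:geod} (2)]
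Set $r=\arsinh(1/\sqrt K)$, and prolong the common perpendicular of $\gamma_1$ and $\gamma_2$ by $r$ at both ends, to points $p_1$ and $p_2$. Let $J_i$ be the arc of $\partial\HH^2$ cut off by $\gamma_i$ on the side of $p_i$. Seen from $p_i$ it has angle $\pi+2\beta$, where $\sin\beta=\tanh r$.

By Lemma \ref{lm:half}, the homeomorphism $v\mapsto\iota^{-1}v'$ of the unit circle at $p_i$ has a lift within $\pi/2$ of the identity. So $\phi(J_i)$ has angle at least $2\beta$ seen from $\Phi(p_i)$. Let $h_i$ be the distance from $\Phi(p_i)$ to the half-plane spanned by $\phi(J_i)$. If $h_i>0$, this angle equals $2\arcsin(\sech h_i)$. Hence $\sech h_i\ge\tanh r$, that is, $\sinh h_i\le\sqrt K$.

The distance between the two half-planes is $\dist(\phi(\gamma_1),\phi(\gamma_2))$. As $\Phi$ is $\sqrt K$-Lipschitz, it is at most $\sqrt K(d+2r)+h_1+h_2$. The result follows because $r\sqrt K\le1$.
\end{proof}

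\subsection{Flat squares}

Theorems \ref{tm:width} and \ref{tm:teich} need a quadruple which is very long in one direction, and whose image is very long in the other.

\begin{prop}\label{pr:square}
As $K=K(\phi)\to\infty$, there is a cyclically ordered quadruple $(x_1,\dots,x_4)$ such that both
\[
D=\dist(x_1x_2,x_3x_4)\qquad\text{and}\qquad D'=\dist(\phi(x_2x_3),\phi(x_4x_1))
\]
are at least $(1-o(1))(\log K)/\sqrt2$.
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$, set $R=\frac12\log K$, and take a point where $u\le2e^{-R}$. Repeat the proof of Lemma \ref{lm:chart} (1) with the gradient bound of Lemma \ref{lm:blow}. For $K$ large this gives a chart on the disk of radius $(1-\epsilon)R$, on which $u\le2e^{-\epsilon^2R}$. The disk contains the square $[-T,T]^2$, where $T=(1-\epsilon)R/\sqrt2$. The integral of $u$ along any horizontal or vertical segment of the square tends to $0$ as $K\to\infty$.

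Apply Lemma \ref{lm:vert} to the two vertical sides, with $\epsilon'=o(1)$. Label the endpoints so that $\gamma_1$ goes from $x_2$ to $x_1$ and $\gamma_2$ from $x_3$ to $x_4$. By Lemma \ref{lm:horiz}, the quadruple is cyclically ordered and $D\ge2T-1$.

The images of the horizontal segments have length $o(1)$, so $\dist(\hat\gamma_1(t),\hat\gamma_2(t))=o(1)$ for $|t|\le T$. It follows that $\phi(x_1)$ and $\phi(x_4)$ are seen from $\hat\gamma_1(T)$ at an angle $o(1)$. Hence $\phi(x_4x_1)$ lies beyond the perpendicular to $\hat\gamma_1$ at $\hat\gamma_1(T)$. In the same way $\phi(x_2x_3)$ lies beyond the perpendicular at $\hat\gamma_1(-T)$. So $D'\ge2T$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Power maps}\label{sc:power}

Let $P_\alpha(x)=\operatorname{sign}(x)|x|^\alpha$. The extensions of these maps were studied in \cite{S2}, where the norms are estimated for $\alpha\ge1$. The inverse map has the same dilatation, but its cross-ratio norm is much smaller when $\alpha$ is large. We compute both norms exactly.

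\begin{prop}\label{pr:power}
For $\alpha\ge1$ we have $K(P_\alpha)=K(P_{1/\alpha})=\alpha^2$, and
\[
\|P_\alpha\|=2\log\sinh(\alpha c_0),\qquad\|P_{1/\alpha}\|=-2\log\sinh(c_0/\alpha).
\]
\end{prop}

\begin{proof}
In Fermi coordinates about the geodesic from $0$ to $\infty$ we have $g=\cosh^2\!y\,dx^2+dy^2$. The map $(x,y)\mapsto(\alpha x,\tilde y)$, with $\alpha\sinh\tilde y=\sinh y$, preserves the area and has boundary value $P_\alpha$. The coframes $(\cosh y\,dx,dy)$ and $(\alpha\cosh\tilde y\,dx,d\tilde y)$ have the same connection form $-\sinh y\,dx$, so the map is minimal Lagrangian. Its dilatation is $(\alpha^2+\sinh^2y)/(1+\sinh^2y)$, with maximum $\alpha^2$. Its inverse is the extension of $P_{1/\alpha}$.

Set $\psi=P_{1/\alpha}$. We claim that, for geodesics $\gamma_1,\gamma_2$ at distance $d>0$,
\begin{equation}\label{eq:power}
\dist(\psi(\gamma_1),\psi(\gamma_2))\ge d/\alpha .
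\end{equation}
Let $\beta_\tau$, $0\le\tau\le d$, be the geodesics orthogonal to the common perpendicular, with $\tau$ the arc length and $\beta_0=\gamma_1$. For all but finitely many $\tau$, the endpoints $x,y$ of $\beta_\tau$ differ from $0$ and $\infty$. For those $\tau$, \eqref{eq:cr} gives
\[
\lim_{h\to0^+}\frac{\dist(\psi(\beta_\tau),\psi(\beta_{\tau+h}))^2}{h^2}=\frac{\psi'(x)\psi'(y)(x-y)^2}{(\psi(x)-\psi(y))^2}.
\]
With $z=\frac12\log|x/y|$, the right-hand side equals
\[
\frac{\cosh^2z}{\alpha^2\cosh^2(z/\alpha)}\quad\text{if }xy<0,\qquad\quad
\frac{\sinh^2z}{\alpha^2\sinh^2(z/\alpha)}\quad\text{if }xy>0 .
\]
In both cases it is at least $\alpha^{-2}$. The function $F(\tau)=\dist(\psi(\beta_0),\psi(\beta_\tau))$ satisfies $F(\tau+h)-F(\tau)\ge\dist(\psi(\beta_\tau),\psi(\beta_{\tau+h}))$. So $F$ is increasing and $F'\ge1/\alpha$ almost everywhere, which proves \eqref{eq:power}.

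Equality holds in \eqref{eq:power} for geodesics orthogonal to the axis. Therefore $\delta_-=2c_0/\alpha$ for $P_{1/\alpha}$, and $\delta_+=2\alpha c_0$ for its inverse $P_\alpha$. The norms are given by \eqref{eq:norm}.
\end{proof}

\section{Proof of the main results}\label{sc:proof}

\subsection{Large cross-ratio norm}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $\|\phi\|=M$ and $K=K(\phi)$. We apply Theorem \ref{tm:geod} with $d=2c_0$. By its first part and \eqref{eq:norm}, if $K$ is large enough in terms of $\epsilon$, then
\[
e^{-M/2}\le\sinh\frac{(1+\epsilon)c_0}{\sqrt K}\le\frac{(1+2\epsilon)c_0}{\sqrt K}.
\]
So $K\le\max\{K_1(\epsilon),(1+2\epsilon)^2c_0^2e^M\}$ for every $\phi$ and some constant $K_1(\epsilon)$. By the second part and \eqref{eq:norm},
\[
M\le\delta_+-2\log2\le2c_0\sqrt K+\log K+3 .
\]
So $K\ge(1-o(1))M^2/(4c_0^2)$ as $M\to\infty$.

Conversely, by Proposition \ref{pr:power}, each $M>0$ is the norm of a map $P_{1/\alpha}$ and of a map $P_{\alpha'}$, with $\alpha,\alpha'>1$. Their dilatations are
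\[
K(P_{1/\alpha})=\frac{c_0^2}{\arsinh^2(e^{-M/2})}\ge c_0^2e^M,\qquad
K(P_{\alpha'})=\frac{\arsinh^2(e^{M/2})}{c_0^2}\sim\frac{M^2}{4c_0^2}.\qedhere
\]
\end{proof}

\subsection{Small cross-ratio norm}

The argument uses the known fact that minimal Lagrangian maps linearize to harmonic Beltrami differentials, see for instance \cite{Diaf}. We include the compactness step that we need.

\begin{proof}[Proof of Theorem \ref{tm:small}]
The lower bound follows from Proposition \ref{pr:power} as $\alpha\to1$. For the upper bound, take a sequence $\phi_n$ realizing the upper limit. We work in the disk $\DD$, with $g=\rho^2|dz|^2$ and $\rho=2/(1-|z|^2)$. Write $b_n(v)=h_nv+\beta_n\bar v$, where $h_n=(1+|\beta_n|^2)^{1/2}$. The Beltrami coefficient of $\Phi_n$ is $\mu_n=\beta_n/h_n$, and the Codazzi equation reads
\begin{equation}\label{eq:codazzi}
(\rho^2\beta_n)_z=\rho^2(h_n)_{\bar z}.
\end{equation}
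By \eqref{eq:seppi}, $k_n=\sup|\mu_n|$ tends to $0$. Precomposing with isometries, we can assume that $|\mu_n(0)|/k_n\to1$.

We have $|dh_n|\le k_n|d\beta_n|$. If $\chi$ is a cut-off function and $f_n=\chi\beta_n/k_n$, then \eqref{eq:codazzi} and the Calder\'on--Zygmund inequality give
\[
\|df_n\|_{L^4}\le C\|(f_n)_z\|_{L^4}\le C(\chi)+C'k_n\|df_n\|_{L^4}.
\]
So $\beta_n/k_n$ is bounded in $W^{1,4}_{loc}$. Along a subsequence, $\beta_n/k_n$ and $\mu_n/k_n$ converge locally uniformly to a function $\nu$ with $|\nu(0)|=1$. Since $(h_n-1)/k_n\to0$, \eqref{eq:codazzi} gives $(\rho^2\nu)_z=0$. Thus $\nu=(1-|z|^2)^2\bar\psi$ with $\psi$ holomorphic, and
\[
\Big|\iint_\DD\nu\Big|=\frac\pi3|\psi(0)|=\frac\pi3 .
\]

For $\zeta=e^{i\vartheta}$, the quadruple $Q_\zeta=(\zeta,i\zeta,-\zeta,-i\zeta)$ has cross-ratio $-1$. We apply the first variation formula for quasi-conformal maps \cite[Chapter V]{Ahl} to $\mu_n$, extended to the sphere by reflection. Together with dominated convergence, it gives
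\[
\lim_{n\to\infty}\frac{\log|\crr(\phi_n(Q_\zeta))|}{k_n}=\Lambda(\vartheta):=-\frac2\pi\operatorname{Re}\iint_\DD\nu(z)\,\frac{4i\zeta^2}{\zeta^4-z^4}\,dx\,dy .
\]
Hence $|\Lambda|\le m:=\liminf\|\phi_n\|/k_n$. Expanding the kernel in powers of $z/\zeta$ and using Fubini's theorem, we find
\[
\Big|\frac1{2\pi}\int_0^{2\pi}\Lambda(\vartheta)e^{2i\vartheta}\,d\vartheta\Big|=\frac4\pi\Big|\iint_\DD\nu\Big|=\frac43 .
\]
For a real function bounded by $m$, this Fourier coefficient is at most $2m/\pi$. So $m\ge2\pi/3$. Since $\log K(\phi_n)\sim2k_n$, the upper limit is at most $2/m\le3/\pi$.
\end{proof}

\subsection{Theorems \ref{tm:width} and \ref{tm:teich}}

For both theorems, sharpness comes from the simple earthquake $E_k$ of weight $4k$, defined by $E_k(x)=e^{2k}x$ for $x\ge0$ and $E_k(x)=e^{-2k}x$ for $x\le0$. By \cite[Theorem A]{S2},
\begin{equation}\label{eq:quake}
\log K(E_k)\sim2\sqrt2\,k\qquad\text{as }k\to\infty .
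\end{equation}

\begin{proof}[Proof of Theorem \ref{tm:width}]
Note that $1-\|\lambda\|_\infty=2/(1+\sqrt K)$. We realize $AdS_3$ as the projectivization of the negative cone of the quadratic form $X_3X_4-X_1X_2$ on $\R^4$. The point $(x,y)$ of its boundary is represented by $(xy,1,x,y)$, and the scalar product of two such vectors is $-(x-x')(y-y')/2$. Normalize $\phi(\infty)=\infty$. The convex hull is then the projectivization of the closed convex cone generated by the vectors $(x\phi(x),1,x,\phi(x))$. If $X,Y$ have square norm $-1$ and lie in this cone, at time-like distance $\delta$, then $\cos\delta=-\langle X,Y\rangle$.

Take the quadruple of Proposition \ref{pr:square}, which we may assume avoids $\infty$. Let $Z_1,\dots,Z_4$ be the corresponding vectors and set $g_{ij}=-\langle Z_i,Z_j\rangle$. Rescale the $Z_i$ by positive factors so that $g_{12}=g_{34}$ and $g_{14}=g_{23}$. The points $X=(Z_1+Z_3)/\sqrt{2g_{13}}$ and $Y=(Z_2+Z_4)/\sqrt{2g_{24}}$ lie in the convex hull, and
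\[
-\langle X,Y\rangle=\sqrt{\frac{g_{12}g_{34}}{g_{13}g_{24}}}+\sqrt{\frac{g_{14}g_{23}}{g_{13}g_{24}}}=\sqrt{pp'}+\sqrt{(1-p)(1-p')}.
\]
Here $p=|x_1-x_2||x_3-x_4|/(|x_1-x_3||x_2-x_4|)$, $p'$ is the same expression for the image quadruple, and we have used Ptolemy's identity. By \eqref{eq:cr}, $p=\sech^2(D/2)$ and $1-p'=\sech^2(D'/2)$. So $\cos w\le\sech(D/2)+\sech(D'/2)$, and Proposition \ref{pr:square} gives
\[
\log\tan w\ge(1-o(1))\frac{\log K}{2\sqrt2}.
\]
The lower limit is therefore at least $1/\sqrt2$.

For the converse we bound the width of $E_k$. Set $r=\sqrt{X_1X_2}$, $\xi=(X_3+X_4)/2$ and $\zeta=(X_4-X_3)/2$. The generators of the cone, and hence all its elements, lie in the convex set
\[
X_1,X_2\ge0,\qquad|\xi|\tanh k\le\zeta\le r\sinh k .
\]
For a vector of square norm $-1$ in this set, we can define $\beta\in[0,\pi/2]$ by
\[
\cos^2\beta=r^2-\xi^2\sech^2k,\qquad\sin^2\beta=\zeta^2-\xi^2\tanh^2k,
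\]
and then $\tan\beta\le\sinh k$. For two such vectors, the reverse Cauchy--Schwarz inequality in $\R^{1,1}$ gives
\[
-\langle X,X'\rangle\ge(rr'-\xi\xi'\sech^2k)+(\zeta\zeta'-\xi\xi'\tanh^2k)\ge\cos(\beta-\beta').
\]
Hence $\tan w\le\sinh k$. With \eqref{eq:quake}, this shows that the lower limit is at most $1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:teich}]
Take again the quadruple of Proposition \ref{pr:square}. The curves in $\HH^2$ joining the boundary arcs $[x_2,x_3]$ and $[x_4,x_1]$ form a family of modulus at least $D/\pi$, because it contains the concentric semicircles of a half-annulus with ratio of radii $e^D$. For the same reason, the conjugate family of the image quadrilateral has modulus at least $D'/\pi$. So any quasi-conformal extension of $\phi$ sends the first family to one of modulus at most $\pi/D'$. Therefore
\[
K_*(\phi)\ge\frac{DD'}{\pi^2}\ge(1-o(1))\frac{(\log K(\phi))^2}{2\pi^2}.
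\]
In the coordinate $\log z$, the earthquake $E_k$ extends as an affine shear of a strip of width $\pi$. This gives $K_*(E_k)\le2+(4k/\pi)^2$. By \eqref{eq:quake}, $\log K(E_k)\ge(\pi/\sqrt2-o(1))\sqrt{K_*(E_k)}$.
\end{proof}

\end{document}
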